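\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A Siegel theorem for Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

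\begin{abstract}
We determine the algebraic relations among the values of the Whittaker series of a complex simple Lie algebra. The result holds at every algebraic point and for every rational infinitesimal character satisfying an explicit nonresonance condition. The only relations among the $|W|$ series and their derivatives are a Wronskian identity and, at points fixed by the opposition involution, a system of quadratic identities. To prove this we show that the series are $E$-functions, and we use translation functors to show that the differential Galois group of the quantum Toda system along every ray is $SL$, $Sp$ or $SO$ of degree $|W|$. For $\mf{sl}(2,\C)$ the result specializes to Siegel's theorem on Bessel functions of non-integral order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about any family of representations is to find all relations among its members. For Whittaker modules over a complex semisimple Lie algebra, the linear relations are known. Mili\v{c}i\'{c}--Soergel \cite{MS} and Backelin \cite{Bac} found the composition multiplicities of standard modules. Romanov \cite{Ro} gave a geometric Kazhdan--Lusztig algorithm for them, which Zhao \cite{Zh} extended to all infinitesimal characters. For a nondegenerate character of the nilradical this theory has nothing left to compute, because Kostant \cite{Ko78} showed that the standard modules are irreducible. What remains are the polynomial relations among their matrix coefficients, the Whittaker functions. For $\mf{sl}(2,\C)$ these are Bessel functions, and Siegel \cite{Si29} proved in 1929 that their values at algebraic points are algebraically independent. We prove the corresponding theorem for every simple Lie algebra.

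\begin{theorem}[Theorem \ref{values}, Corollary \ref{degenerate}]\label{main}
Fix a rational nonresonant infinitesimal character of a complex simple Lie algebra. At any algebraic point with nonzero coordinates, all polynomial relations over $\Qb$ among the values of the Whittaker series and their derivatives follow from the Wronskian identity \eqref{wronskian} and the quadratic identities \eqref{quadratic}. At any nonzero algebraic point, each Whittaker series takes a transcendental value.
\end{theorem}

The paper makes three contributions. First, we compute the differential Galois group of the Toda system along every ray through the origin. No genericity is assumed of the ray, and this is what gives a statement at every algebraic point. Second, we prove by a uniform argument that Whittaker series are $E$-functions. Third, we prove independence simultaneously for different points, infinitesimal characters and Lie algebras.

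We now state the results precisely. Let $\mf g$ be a simple Lie algebra of rank $r$, with Cartan subalgebra $\mf h$, roots $\Sigma\supset\Sigma^+$, simple roots $\alpha_1,\dots,\alpha_r$, root lattice $Q$ and Weyl group $W$. Put $N=|W|$ and $M=|\Sigma^+|$. Let $Q^+$ be the monoid generated by the $\alpha_i$, let $\rho^\vee$ be the half-sum of the positive coroots, and put $\hgt\mu=\langle\mu,\rho^\vee\rangle$. Write $q^\mu=\prod q_i^{\mu_i}$ for $\mu=\sum\mu_i\alpha_i$. The \emph{Whittaker series} \cite{Ha} with parameter $\lambda\in\mf h^*$ is $\psi(\lambda;q)=\sum_{\mu\in Q^+}c_\mu(\lambda)q^\mu$, where $c_0=1$, $c_\mu=0$ for $\mu\notin Q^+$, and
\begin{equation}\label{recursion}
\big((\lambda+\mu,\lambda+\mu)-(\lambda,\lambda)\big)\,c_\mu(\lambda)=\sum_i(\alpha_i,\alpha_i)\,c_{\mu-\alpha_i}(\lambda).
\end{equation}
The $c_\mu$ are rational functions of $\lambda$. For $\mf{sl}(2,\C)$ and $x=\alpha^\vee(\lambda)$ we get the Bessel series
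\[
b_x(q)=\sum_{n\ge0}\frac{q^n}{n!\,(1+x)_n},\qquad (y)_n=y(y+1)\cdots(y+n-1).
\]
The derivatives of $\psi$ are recorded by the series
\[
\psi^m(\lambda;q)=\sum_{\mu\in Q^+}c_\mu(\lambda)\,m(\lambda+\mu)\,q^\mu,\qquad m\in\C[\mf h^*].
\]
Fix a homogeneous basis $m_1=1,m_2,\dots,m_N$ of $\C[\mf h^*]$ over $\C[\mf h^*]^W$ with rational coefficients. The $m_j$ have degree at most $M$. Every $\psi^m$ is a $\C[q]$-linear combination of the $\psi^{m_j}$ (Lemma \ref{free}), so it suffices to study the square matrix
\[
F(\lambda;q)=\big(\psi^{m_j}(w\lambda;q)\big)_{1\le j\le N,\ w\in W}.
\]

\begin{definition}
Let $\Omega=W\rho^\vee$, $\Omega_2=\Omega+\Omega$ and $\Omega_4=\Omega_2+\Omega_2$. We call $\lambda$ \emph{nonresonant} if $\langle\lambda,\xi\rangle\notin\Z$ for every nonzero $\xi\in\Omega_4$. We call $\lambda$ \emph{rational} if it lies in the $\Q$-span of the roots.
\end{definition}

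Modulo $Q$, nonresonance excludes finitely many hyperplanes. For $\mf{sl}(2,\C)$ it says that $2x\notin\Z$. The longest element $w_0\in W$ defines the involution $\sigma=-w_0$ of the simple roots, and so of the coordinates on $\C^r$. For $a\in(\C^*)^r$ put
\[
G(a)=\begin{cases}SL_N&\text{if }\sigma a\ne a,\\ Sp_N&\text{if }\sigma a=a\text{ and }M\text{ is odd},\\ SO_N&\text{if }\sigma a=a\text{ and }M\text{ is even}.\end{cases}
\]

\begin{definition}\label{admissible}
A finite family of triples $(\mf g_j,\lambda_j,a_j)$, with $\lambda_j$ nonresonant and $a_j$ having nonzero coordinates, is \emph{admissible} if each pair $j\ne k$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\mf g_j=\mf g_k$, $\lambda_j=\lambda_k$, and $a_k\notin\{a_j,\sigma a_j\}$.
\item After possibly exchanging $j$ and $k$, some coroot $\beta^\vee$ of $\mf g_j$ satisfies $\langle\lambda_j,\beta^\vee\rangle\notin\langle\lambda_k,\xi\rangle+\Z$ for all $\xi$ in the set $\Omega_2$ of $\mf g_k$.
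\end{enumerate}
\end{definition}

For $\mf{sl}(2,\C)$ these are Siegel's conditions: the arguments are distinct, or $x_j\pm x_k\notin\Z$.

\begin{theorem}[Theorems \ref{oneray} and \ref{manyrays}]
The Toda system with nonresonant parameter $\lambda\in\mf h^*$, restricted to the ray $q=ta$, has differential Galois group $G(a)$ over $\C(t)$, for every $a\in(\C^*)^r$. The joint Galois group of an admissible family is $\prod_jG(a_j)$.
\end{theorem}

\begin{theorem}[Theorem \ref{values}]
For an admissible family with $\lambda_j$ rational and $a_j$ algebraic, the entries of the matrices $F(\lambda_j;a_j)$ generate a field of transcendence degree $\sum_j\dim G(a_j)$ over $\Qb$.
\end{theorem}

For example, take $\mf{sl}(3,\C)$ and $(\alpha_1^\vee(\lambda),\alpha_2^\vee(\lambda))=(1/29,5/29)$. The six numbers $\psi(w\lambda;a)$ are algebraically independent for all nonzero algebraic $a_1,a_2$. Together with their derivatives they generate a field of transcendence degree $35$ if $a_1\ne a_2$, and $21$ if $a_1=a_2$. Some condition on $\lambda$ is needed, since $b_{1/2}$ is elementary. We do not treat resonant parameters, and in particular we do not treat $\lambda=0$.

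Our route to transcendence goes through differential Galois groups and the Siegel--Shidlovskii theorem. This is the route of Kolchin \cite{Kol} for Bessel functions, and of Beukers--Brownawell--Heckman \cite{BBH} and Katz \cite{Ka} for hypergeometric equations. Braverman--Etingof--Gaitsgory \cite{BEG} attached a Galois group to any quantum integrable system and proved that it is reductive at generic eigenvalues. Frenkel--Gross \cite{FG} computed the Galois groups of a different, rigid, generalization of Bessel's equation. By Kim's theorem \cite{Kim}, the Toda system also governs the quantum cohomology of the flag variety of the dual group.

The main step is the passage from one $\lambda$ to all $\lambda$. Translation functors give operators shifting $\lambda$ by $Q$. Such operators are familiar from dual difference equations \cite{Bab,vDE} and from the description of bi-Whittaker $\D$-modules by the affine nil-Hecke algebra \cite{Gi,Lo}. We show that they do not increase growth at infinity. As a result, a subsystem on a ray at one parameter propagates with bounded degree to a Zariski dense set of parameters, and hence to all of them. The poles of $c_\mu(\lambda)$ then rule it out. Once irreducibility is known, the Galois group is identified from the geometry of the orbit $\Omega$.

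In Section \ref{toda} we recall the Toda system, locate the poles of its series solutions, and prove the Wronskian and quadratic identities. Section \ref{translation} constructs the translation operators and carries out the propagation argument. We compute the Galois groups in Section \ref{galois} and prove the arithmetic results in Section \ref{arithmetic}. The published results that we quote are stated in Appendix \ref{prelim}.

\section{The Toda system}\label{toda}

In this section we describe the differential equations satisfied by Whittaker functions and their series solutions.

\subsection{Whittaker functions and Toda operators}

Let $\D$ be the algebra of differential operators on $T=(\C^*)^r$. For $m\in\C[\mf h^*]$ define $m(\partial)\in\D$ by $m(\partial)q^\mu=m(\mu)q^\mu$, and write $\partial_\xi$ when $m=\xi\in\mf h$. Let $\D^+$ be the subalgebra generated by the $q_i$ and the $\partial_\xi$. We filter $\D$ by giving $q^\mu m(\partial)$ the \emph{weight} $2\hgt\mu+\deg m$. The associated graded algebra is $\mc O(\mf h^*\times T)$, with coordinates $(p,q)$.

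Let $G_{\rm ad}$ be the adjoint group of $\mf g$, with opposite maximal unipotent subgroups $U,U^-$ and Chevalley generators $e_i,f_i$. Identify its maximal torus with $T$ by $q^\mu=h^{-\mu}$. Let $\eta,\eta^-$ be the characters of $U,U^-$ with $d\eta(e_i)=1$ and $d\eta^-(f_i)=-1$. A local holomorphic function $\varphi$ on $T$ determines a Whittaker function on an open subset of the big cell by
\[
\Phi(u^-hu)=\eta^-(u^-)\,\eta(u)\,(q^\rho\varphi)(h),
\]
where $\rho$ is the half-sum of the positive roots. The center of $\mc U(\mf g)$ acts on such functions by right differentiation. Expanding a central element in a Poincar\'e--Birkhoff--Witt basis expresses this action in terms of $\varphi$. This is the Kazhdan--Kostant construction (see \cite[\S1]{Et}). It gives an algebra homomorphism $I\mapsto D_I$ from $\C[\mf h^*]^W$ onto a subalgebra $\mc Z\subset\D^+$ with the following properties.
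\begin{enumerate}[label=(T\arabic*)]
\item $D_I\equiv I(\partial)$ modulo $\sum q_i\D^+$. The invariant $(\lambda,\lambda)$ gives the operator $\Delta=(\partial,\partial)-\sum(\alpha_i,\alpha_i)q_i$.
\item If $I$ is homogeneous of degree $d$, then $D_I$ has weight $d$. Its symbol is the value of the invariant polynomial on $\mf g$ extending $I$ at
\[
\mathbf x(p,q)=\textstyle\sum f_i+p+\sum k_iq_ie_i ,
\]
where the $k_i$ are nonzero constants and $\mf h^*$ is identified with $\mf h$.
\item $D_I\varphi=I(\lambda)\varphi$ for all $I$ if and only if $\Phi$ has infinitesimal character $-\lambda$.
\end{enumerate}
The \emph{Toda system} is the $\D$-module $\T_\lambda=\D/\sum_I\D(D_I-I(\lambda))$. We write $\mathbf 1$ for its generator. Let $H_1,\dots,H_r$ be the symbols of the $D_I$ for homogeneous generators $I$ of $\C[\mf h^*]^W$, and let $\mc Y\subset\mf h^*\times T$ be the subscheme that they define.

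\begin{lemma}\label{free}
\begin{enumerate}[label=(\roman*)]
\item $\D$ is a free right $\mc Z$-module. The module $\T_\lambda$ is free over $\mc O(T)$ with basis $m_j(\partial)\mathbf 1$, and $\D^+\mathbf 1=\bigoplus_j\C[q]\,m_j(\partial)\mathbf 1$.
\item The weight of $\sum g_jm_j(\partial)\mathbf 1$ is $\max_j(\operatorname{wt}g_j+\deg m_j)$, and $\operatorname{gr}\T_\lambda=\mc O(\mc Y)$.
\item Write $\partial_\xi m_j(\partial)\mathbf 1=\sum_kA^\xi_{jk}\,m_k(\partial)\mathbf 1$. The matrix $A^\xi$ has entries in $\C[q]$ and trace zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), $q_1,\dots,q_r,H_1,\dots,H_r$ is a homogeneous system of parameters of $\C[p,q]$, and the $m_j$ give a basis of the quotient by it. So $\C[p,q]$ is free over $\C[q,H]$ with basis $m_j$. Let $I$ run through the monomials in the generators. Then the operators $q^\mu m_j(\partial)D_I$ form a basis of $\D^+$ for $\mu\in Q^+$, and of $\D$ for $\mu\in Q$, and their symbols form bases of the graded algebras. This gives (i) and (ii).

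A diagonal entry of $A^\xi$ is a polynomial of weight at most $1$, so it is constant. The trace is therefore that of multiplication by $\xi$ on $\C[\mf h^*]/(I-I(\lambda))_I$. It equals $\sum_w\langle w\lambda,\xi\rangle=0$.
\end{proof}

Thus $\varphi\mapsto y=(m_j(\partial)\varphi)_j$ identifies the solutions of $\T_\lambda$ with those of the system $\partial_\xi y=A^\xi y$. The next lemma is due to Kostant \cite{Ko79}. We include the short proof because we need it for schemes.

\begin{lemma}\label{domain}
$\mc O(\mc Y)$ is an integral domain.
\end{lemma}

\begin{proof}
Put $f=\sum f_i$ and $e=\sum k_ie_i$. By Theorem \ref{kostant}(i), applied to both Borel subalgebras, a point $\mathbf x$ of $\mc Y$ with values in any $\C$-algebra can be written uniquely as
\[
\mathbf x=\Ad(u)f=\Ad(hu^-)e,\qquad u\in U,\ h\in T,\ u^-\in U^-.
\]
Conversely, any such triple gives a point of $\mc Y$. So $\mathbf x\mapsto u^{-1}hu^-$ identifies $\mc Y$ with the intersection of the open set $UTU^-$ and $\{g:\Ad(g)e=f\}$. The latter is a coset of the centralizer of a regular nilpotent element, which is smooth and connected in $G_{\rm ad}$. Finally, $\mc Y$ is nonempty by Lemma \ref{free}.
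\end{proof}

\subsection{Series solutions}

Put $\xi_w=w^{-1}\rho^\vee$. We have $\Omega=-\Omega$ and $\xi_w-\xi_{s_iw}=w^{-1}\alpha_i^\vee$, so $\Omega_2$ contains zero and all coroots. Hence a nonresonant $\lambda$ has the following properties.
\begin{itemize}
\item $\alpha^\vee(\lambda)\notin\Z$ for all $\alpha\in\Sigma$.
\item The numbers $\langle\lambda,\xi_w\rangle$ are distinct modulo $\Z$. In particular the $w\lambda$ are distinct modulo $Q$.
\item All elements of $\pm W\lambda+Q$ are nonresonant.
\end{itemize}

\begin{lemma}\label{series}
\begin{enumerate}[label=(\roman*)]
\item The poles of $c_\mu$ lie on the hyperplanes $\alpha^\vee(\lambda)=-k$, where $\alpha\in\Sigma^+$, $k\ge1$ is an integer, and $\mu-k\alpha\in Q^+$.
\item Let $\lambda$ be nonresonant. Then $|c_\mu(\lambda)|\le C^n/(n!)^2$ for $\hgt\mu=n$ and some $C$. So the entries of $F(\lambda;q)$ are entire, and of order at most $1/2$ on each line $q=ta$.
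\item Let $\lambda$ be nonresonant. Then $F(\lambda;q)\diag(q^{w\lambda})$ is a fundamental matrix of $\T_\lambda$, and
\begin{equation}\label{wronskian}
\det F(\lambda;q)=\det\big(m_j(w\lambda)\big)\ne0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For generic $\lambda$, the recursion \eqref{recursion} says that $\varphi_\lambda=q^\lambda\psi(\lambda;q)$ is the unique eigenseries of $\Delta$ with leading term $q^\lambda$. Since $D_I$ commutes with $\Delta$, we get $D_I\varphi_\lambda=I(\lambda)\varphi_\lambda$. By (T1), this expresses $(I(\lambda+\mu)-I(\lambda))c_\mu$ as a combination of the $c_{\mu'}$ with $\mu'<\mu$, with polynomial coefficients. Hence $c_\mu$ is regular at $\lambda$ unless $w\lambda-\lambda=\mu'$ for some $w\in W$ and $0<\mu'\le\mu$. This equation defines a hyperplane only if $w=s_\alpha$ and $\mu'=k\alpha$, and the hyperplane is then $\alpha^\vee(\lambda)=-k$. This proves (i).

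For large $n=\hgt\mu$, the first factor in \eqref{recursion} has modulus at least $\varepsilon n^2$ for some $\varepsilon>0$. This gives (ii).

The columns of the matrix in (iii) are the vectors $(m_j(\partial)\varphi_{w\lambda})_j$. Its determinant is constant by Lemma \ref{free}(iii), and equals $\det F$ because $\sum_ww\lambda=0$. It is nonzero because the $m_j$ restrict to a basis of the functions on the regular orbit $W\lambda$.
\end{proof}

We will need the first pole along each hyperplane. Let $V=\C^W$ with basis $v_w$. For $\beta\in\Sigma$, $k\ge1$ and $a\in T$, define $X_{\beta,k}(a)\in\End V$ by
\[
X_{\beta,k}(a)\,v_w=\begin{cases}a_i^k\,v_{s_iw}&\text{if }w\beta=\alpha_i,\\0&\text{if }w\beta\text{ is not simple.}\end{cases}
\]

\begin{lemma}\label{pole}
Put $x=\beta^\vee(\lambda)+k$, and let $R$ be the local ring of $\mf h^*$ at the generic point of $x=0$. There are $F^{\rm reg}\in GL_N(R[t]/t^{k+1})$ and a constant $\epsilon_k\neq0$, depending only on $k$, such that
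\[
F(\lambda;ta)\equiv F^{\rm reg}\cdot\big(1+\epsilon_kx^{-1}t^kX_{\beta,k}(a)\big)\pmod{t^{k+1}}.
\]
\end{lemma}

\begin{proof}
Let $\hgt\mu\le k$. By Lemma \ref{series}(i), $c_\mu(w\lambda)\in R$ unless $w\beta$ is a simple root $\alpha_i$ and $\mu=k\alpha_i$. In that case $c_\mu(w\lambda)=1/(k!\,(1-k+x)_k)$, which has a simple pole with residue $\epsilon_k=(-1)^{k-1}/(k!\,(k-1)!)$. On $x=0$ we have $w\lambda+k\alpha_i=s_iw\lambda$. So the coefficient of $t^k$ in $F(\lambda;ta)$ is $\epsilon_kx^{-1}F(\lambda;0)X_{\beta,k}(a)$ plus a matrix over $R$. The matrix $F(\lambda;0)$ is invertible over $R$, because a generic point of $x=0$ is regular.
\end{proof}

\subsection{The quadratic identities}

Let $J$ be the matrix with $J_{w,w_0w}=\sgn(w)$ and all other entries zero. Then $J^{\mathsf T}=(-1)^MJ$.

\begin{proposition}\label{pairing}
For nonresonant $\lambda$,
\begin{equation}\label{quadratic}
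F(\lambda;q)\,J\,F(\lambda;\sigma q)^{\mathsf T}\ \text{ is a matrix of polynomials in }q .
\end{equation}
\end{proposition}

\begin{proof}
Let $\dagger$ be the anti-automorphism of $\D$ that fixes functions and sends $\partial_\xi$ to $-\partial_\xi$. Put $I^-(\lambda)=I(-\lambda)$. The operator $D_I^\dagger-D_{I^-}$ lies in $\sum q_i\D^+$ and commutes with $\Delta$. If it were nonzero, a term $q^\mu m(\partial)$ of least height would commute with $(\partial,\partial)$, which is impossible for $\mu\ne0$. So $D_I^\dagger=D_{I^-}$.

By Lemma \ref{free}(i), $\T_\lambda$ has a Koszul resolution, which gives
\[
\operatorname{Ext}^r_\D(\T_\lambda,\D)=\D\big/\textstyle\sum_I(D_I-I(\lambda))\D .
\]
Applying $\dagger$ shows that the holonomic dual of $\T_\lambda$ is $\T_{-\lambda}$. The holonomic dual of a connection is the dual connection, so there is a nonzero horizontal pairing $\T_\lambda\otimes\T_{-\lambda}\to\mc O(T)$.

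As a solution of the tensor product, this pairing is a monodromy invariant combination of the $\varphi_{w\lambda}\otimes\varphi_{-w'\lambda}$. Only terms with $w=w'$ can occur. We obtain constants $d_w$, not all zero, such that
\begin{equation}\label{dw}
\sum_wd_w\,\psi^m(w\lambda;q)\,\psi^{m'}(-w\lambda;q)
\end{equation}
is a Laurent polynomial for all $m,m'$. Being a power series, it is a polynomial.

Fix $w$ and $i$. The line $w\lambda+\C\alpha_i$ meets $W\lambda$ only in $w\lambda$ and $s_iw\lambda$, since all points of $W\lambda$ have the same norm. So there is a polynomial $m$, invariant under translation by $\C\alpha_i$, which equals $1$ at these two points and vanishes on the rest of $W\lambda$. Take $m'=1$ and set $q_j=0$ for $j\neq i$. With $x=\alpha_i^\vee(w\lambda)$, the sum \eqref{dw} becomes $d_w+d_{s_iw}$ times
\[
b_x(q_i)\,b_{-x}(q_i)=\sum_{n\ge0}\binom{2n}{n}\frac{q_i^n}{(1+x)_n(1-x)_n}.
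\]
This series is not a polynomial, so $d_{s_iw}=-d_w$. We may therefore take $d_w=\sgn(w)$. Finally, $c_{\sigma\mu}(\sigma\lambda)=c_\mu(\lambda)$ by \eqref{recursion}, so $\psi^{m'}(-w\lambda;q)=\psi^{m'\circ\sigma}(w_0w\lambda;\sigma q)$.
\end{proof}

\section{Translation operators}\label{translation}

In this section we compare $\T_\lambda$ with $\T_{\lambda+\nu}$ for $\nu\in Q$, and we use the comparison to study the Toda system on a fixed ray. Throughout, $\lambda$ is nonresonant.

\subsection{A uniform bound at infinity}

\begin{proposition}\label{shift}
For each $\nu\in Q$ there are $S_\nu\in GL_N(\mc O(T))$ and nonzero constants $\kappa_{\nu,w}$ such that
\begin{equation}\label{shiftformula}
S_\nu(q)\,F(\lambda;q)=F(\lambda+\nu;q)\,\diag\big(\kappa_{\nu,w}\,q^{w\nu}\big).
\end{equation}
For every $a\in T$, the entries of $S_\nu(ta)^{\pm1}$ are Laurent polynomials in $t$ of top degree at most $M/2$.
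\end{proposition}

The important point is that the bound does not depend on $\nu$.

\begin{proof}
We first take $\nu=-\omega$, where $\omega\in Q$ is dominant. Let $E$ be the irreducible $G_{\rm ad}$-module of highest weight $\omega$. Its highest matrix coefficient $\delta$ satisfies $\delta(u^-hu)=h^\omega=q^{-\omega}$, and generates $E$ under right translation.

Let $\varphi$ be a local solution of $\T_\lambda$, with Whittaker function $\Phi$. Then $\delta\Phi$ is the Whittaker function of $q^{-\omega}\varphi$, and it lies in a quotient of $E\otimes\mc U(\mf g)\Phi$. By (T3) and Theorem \ref{kostant}(ii), $q^{-\omega}\varphi$ is killed by an ideal of finite codimension in $\mc Z$ which does not depend on $\varphi$. An element of $\T_\lambda$ that kills all local solutions is zero. So $\mc Z\,q^{-\omega}\mathbf 1$ is finite-dimensional.

This space lies in $q^{-\omega}\D^+\mathbf 1$. On the latter define $\ell(D\mathbf 1)$ to be the coefficient of $q^{\lambda-\omega}$ in $D\varphi_\lambda$. Then $\ell(q^{-\omega}\mathbf 1)=1$, and $\ell\circ D_I=I(\lambda-\omega)\ell$ by (T1). So the character $\lambda-\omega$ occurs in the finite-dimensional $\mc Z$-module $\mc Z\,q^{-\omega}\mathbf 1$, which therefore contains an eigenvector $u\neq0$ with this character. Sending the generator to $u$ defines a morphism $\T_{\lambda-\omega}\to\T_\lambda$.

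Let $e$ be the weight of $u$, and write $m_j(\partial)u=\sum_kS_{jk}\,m_k(\partial)\mathbf 1$. Then
\begin{equation}\label{bound}
\operatorname{wt}S_{jk}\le e+\deg m_j-\deg m_k .
\end{equation}
The terms of exactly these weights form the matrix of multiplication by the symbol of $u$ on $\mc O(\mc Y)$. By Lemma \ref{domain} this multiplication is injective. Hence $\det S$ is nonzero and has weight exactly $Ne$. On the other hand, $S$ carries a fundamental matrix of $\T_\lambda$ to one of $\T_{\lambda-\omega}$, and both have constant determinant. So $\det S$ is a nonzero constant and $e=0$.

The inequalities \eqref{bound} with $e=0$ are preserved under products and, by Cramer's rule, under inversion. Every $\nu\in Q$ is a difference of dominant elements of $Q$. We thus obtain $S_\nu$ for all $\nu$, with the entries of $S_\nu^{\pm1}$ of weight at most $M$. Since $t$ has weight $2$, this is the stated bound.

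Finally, $S_\nu$ commutes with monodromy on $T$, and the $w\lambda$ are distinct modulo $Q$. So $S_\nu$ sends the solution with exponent $w\lambda$ to a nonzero multiple of the one with exponent $w(\lambda+\nu)$. This is \eqref{shiftformula}.
\end{proof}

\subsection{Propagation along the root lattice}

\begin{proposition}\label{rigid}
Let $a,a'\in T$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Xi\subset W$ be nonempty. If the exterior product of the columns of $F(\lambda;ta)$ indexed by $\Xi$ is polynomial in $t$, then $\Xi=W$.
\item If $F(\lambda;ta')\,d\,F(\lambda;ta)^{-1}$ is polynomial in $t$ for some nonzero constant diagonal matrix $d$, then $a'=a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $v_\Xi=\bigwedge_{w\in\Xi}v_w$, and denote the exterior product of the columns by $\Psi(\lambda;t)$. Put $\xi=\sum_{w\in\Xi}\xi_w$. By \eqref{shiftformula},
\[
\big(\textstyle\bigwedge^{|\Xi|}S_\nu(ta)\big)\Psi(\lambda;t)=\kappa\,t^{\langle\nu,\xi\rangle}\,\Psi(\lambda+\nu;t),\qquad\kappa\ne0 .
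\]
The left side has top degree at most $n_0=\deg\Psi(\lambda;t)+|\Xi|M/2$. Since $\Psi(\lambda+\nu;0)\ne0$, we get $\langle\nu,\xi\rangle\le n_0$ for all $\nu\in Q$, and so $\xi=0$. Thus $\Psi(\lambda+\nu;t)$ has degree at most $n_0$ for all $\nu$.

The coefficients of $\Psi$ are rational functions of the parameter, and $\lambda+Q$ is Zariski dense. So the coefficient of $t^k$ vanishes identically for each $k>n_0$. By Lemma \ref{pole}, its residue along $\beta^\vee=-k$ is an invertible matrix applied to $X_{\beta,k}(a)v_\Xi$, where $X_{\beta,k}(a)$ acts as a derivation. Hence $X_{\beta,k}(a)v_\Xi=0$ for every root $\beta$.

Take $w\in\Xi$ and $\beta=w^{-1}\alpha_i$. If $s_iw\notin\Xi$, then the basis vector obtained from $v_\Xi$ by replacing $v_w$ with $v_{s_iw}$ occurs in $X_{\beta,k}(a)v_\Xi$ with coefficient $\pm a_i^k\neq0$. So $\Xi$ is stable under every $s_i$, and $\Xi=W$.

(ii) Write $g(\lambda,d)$ for the given matrix, and $d=\diag(d_w)$. The constants $\kappa_{\nu,w}$ cancel in \eqref{shiftformula}, and we get
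\[
S_\nu(ta')\,g(\lambda,d)\,S_\nu(ta)^{-1}=g\big(\lambda+\nu,\ \diag(d_w\,(a'/a)^{w\nu})\big).
\]
The left side has top degree at most $n_0=\deg g(\lambda,d)+M$.

Partition $W$ according to the character $\nu\mapsto(a'/a)^{w\nu}$ of $Q$. For each class $B$, with character $\chi_B$, let $d_B$ be $d$ with the entries outside $B$ replaced by zero. For $k>n_0$, the coefficient of $t^k$ in $\sum_B\chi_B(\nu)\,g(\lambda+\nu,d_B)$ vanishes for all $\nu\in Q$. Distinct characters of a lattice are linearly independent over the polynomial functions. After clearing denominators, we conclude that the coefficient of $t^k$ in each $g(\,\cdot\,,d_B)$ vanishes identically.

Replace $d$ by a nonzero $d_B$. Taking residues by Lemma \ref{pole} gives
\[
X_{\beta,k}(a')\,d=d\,X_{\beta,k}(a).
\]
Applying this to $v_w$ with $\beta=w^{-1}\alpha_i$ gives $d_w\,(a_i')^k=d_{s_iw}\,a_i^k$ for all $w$, all $i$ and all $k>n_0$. So every $d_w$ is nonzero, and $(a_i'/a_i)^k$ is independent of $k$. Hence $a'=a$.
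\end{proof}

\section{Differential Galois groups}\label{galois}

In this section we compute the Galois groups of the Toda system on rays. Let $\lambda$ be nonresonant and $a\in T$. Restricting $\T_\lambda$ to $q=ta$ gives the differential module $\T_\lambda(a)$ over $\C(t)$ defined by $t\,dy/dt=A^{\rho^\vee}(ta)\,y$. It has the fundamental matrix
\[
Y_a=F(\lambda;ta)\,t^\Lambda,\qquad\Lambda=\diag\big(\langle\lambda,\xi_w\rangle\big).
\]
Its Galois group $H\subset GL(V)$ contains the monodromy $\gamma=e^{2\pi i\Lambda}$, which has distinct eigenvalues. By \eqref{wronskian}, $H\subset SL(V)$.

Since $\xi_{w_0w}=-\xi_w$, Proposition \ref{pairing} shows that $Y_aJY_{\sigma a}^{\mathsf T}$ is a rational matrix. Therefore
\begin{equation}\label{dual}
\T_\lambda(a)^*\simeq\T_\lambda(\sigma a).
\end{equation}
If $\sigma a=a$, then $gJg^{\mathsf T}=J$ for all $g\in H$. From now on we realize $G(a)$ as $SL(V)$ if $\sigma a\neq a$, and as the subgroup of $SL(V)$ defined by this equation otherwise. In both cases $H\subset G(a)$.

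\subsection{One ray}

\begin{lemma}\label{irreducible}
The module $\T_\lambda(a)$ is irreducible. If $\T_\lambda(a)\simeq\T_\lambda(a')$, then $a=a'$.
\end{lemma}

\begin{proof}
A nonzero $H$-stable subspace of $V$ is stable under $\gamma$, so it is spanned by the $v_w$ for $w$ in some subset $\Xi$. Then $H$ stabilizes the line through $v_\Xi$. So the ratios of the coordinates of the vector $\Psi(\lambda;t)$ in the proof of Proposition \ref{rigid} are rational. Write $\Psi=E(t)P(t)$, where $P$ is a vector of polynomials without common zero. The function $E$ is a $\C[t]$-linear combination of the coordinates of $\Psi$, so it is entire of order at most $1/2$. It has no zeros, by \eqref{wronskian}. By Hadamard's theorem it is constant, and Proposition \ref{rigid}(i) gives $\Xi=W$.

An isomorphism $\T_\lambda(a)\to\T_\lambda(a')$ is a rational matrix $Y_{a'}\,d\,Y_a^{-1}$ with $d$ constant. Invariance under monodromy forces $d$ to commute with $\gamma$, so $d$ is diagonal. The matrix therefore equals $F(\lambda;ta')\,d\,F(\lambda;ta)^{-1}$. It is rational and entire, so it is polynomial, and Proposition \ref{rigid}(ii) applies.
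\end{proof}

Let $T_0\subset SL(V)$ be the algebraic torus $\{\diag(e^{\langle x,\xi_w\rangle}):x\in\mf h^*\}$. It contains $\gamma$, and its weights on $\End V$ lie in $\Omega_2$. The difference of two such weights lies in $\Omega_4$. So nonresonance gives:
\begin{equation}\label{eigen}
\text{the eigenspaces of $\Ad\gamma$ on $\End V$ are the weight spaces of $T_0$.}
\end{equation}

\begin{lemma}\label{minuscule}
The group $H$ is connected and semisimple, it contains $T_0$, and $V$ is a minuscule representation of $H$.
\end{lemma}

\begin{proof}
The group $H$ is reductive by Lemma \ref{irreducible}, and it is generated by $H^\circ$ and $\gamma$ by Proposition \ref{PV}(iii). By \eqref{eigen}, $T_0$ normalizes $\Lie H$. Being connected, $T_0$ preserves each $H^\circ$-isotypic component of $V$. Hence so does $H$, and $V$ is isotypic.

Thus $\End_{H^\circ}V$ is a matrix algebra, on which $\gamma$ acts by an automorphism that fixes only the scalars. This automorphism is inner, so the algebra is $\C$. Therefore $H^\circ$ acts irreducibly, and it is semisimple because it lies in $SL(V)$. The connected group $T_0$ acts on $H^\circ$ by inner automorphisms and lies in $SL(V)$, so $T_0\subset H^\circ$. Then $\gamma\in H^\circ$, and $H$ is connected.

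The centralizer of $T_0$ in $H$ is connected and consists of diagonal matrices, so it is a maximal torus. Let $\chi_w$ be its weight on $v_w$. Restriction to $T_0$ gives a linear map $\pi$ with $\pi(\chi_w)=\xi_w$. The $\xi_w$ are distinct points of a sphere, so none is a convex combination of the others. The same then holds for the $\chi_w$. So every weight of $V$ is extremal.
\end{proof}

\begin{theorem}\label{oneray}
For nonresonant $\lambda$ and every $a\in T$, the Galois group of $\T_\lambda(a)$ is $G(a)$.
\end{theorem}

\begin{proof}
We keep the map $\pi$ from the preceding proof. It is injective on the weights of $V$ and sends them to a sphere in a Euclidean space of dimension $r$. A parallelogram inscribed in a sphere is a rectangle. Hence
\begin{equation}\label{rectangle}
\text{if }\chi,\ \chi+b,\ \chi+b',\ \chi+b+b'\text{ are weights of }V,\text{ then }\pi(b)\perp\pi(b').
\end{equation}

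We first show that $\Lie H$ is simple. Otherwise $V$ is a nontrivial tensor product. By \eqref{rectangle}, $\Omega=\Omega'+\Omega''$, where $\Omega'$ and $\Omega''$ span nonzero orthogonal subspaces. The convex hull of $\Omega$ is then a product, so each of its edges is parallel to one of the two subspaces. The edges at the vertex $\rho^\vee$ are parallel to the simple coroots. As the Dynkin diagram is connected, all simple coroots lie in the same subspace. The other subspace is then zero, a contradiction.

We now use the list of minuscule representations in Proposition \ref{lie}(i), together with the inequality $N\ge(r+1)!$. The dimensions $27$ and $56$ are not orders of irreducible Weyl groups. There are three more cases to exclude, in which $\varepsilon_i$ denote the usual coordinate weights.

\emph{The representation $\bigwedge^k\C^m$ of $\mf{sl}_m$, with $m\ge5$ and $2\le k\le m-2$.} By \eqref{rectangle}, the nonzero vectors $\pi(\varepsilon_1-\varepsilon_2),\pi(\varepsilon_3-\varepsilon_4),\dots$ are pairwise orthogonal. So $m\le2r+1$ and $r\geq 2$.
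\begin{itemize}
\item For $r=2$ we get $N=10$, whereas $N\in\{6,8,12\}$.
\item For $r=3$ we get $N\in\{10,15,20,21,35\}$, whereas $N\in\{24,48\}$.
\item For $r=4$ the only value $\binom mk\ge120$ is $126$, whereas $N\in\{120,192,384,1152\}$.
\item For $r\ge5$ we have $\binom mk\le\binom{2r+1}r<(r+1)!$.
\end{itemize}

\emph{The spin representation of $\mf{so}_{2m+1}$, with $m\ge3$.} The $\pi(\varepsilon_i)$ are nonzero and pairwise orthogonal. So $m\le r$, and $N=2^m<(r+1)!$.

\emph{A half-spin representation of $\mf{so}_{2m}$, with $m\ge5$.} For distinct indices we have $\pi(\varepsilon_i\pm\varepsilon_j)\perp\pi(\varepsilon_k\pm\varepsilon_l)$. So the $\pi(\varepsilon_i)$ are pairwise orthogonal, and at most one of them is zero. Hence $m-1\le r$, and $N=2^{m-1}<(r+1)!$.

Thus $H$ is $SL(V)$ or a full symplectic or special orthogonal group. If $\sigma a=a$, the inclusion $H\subset G(a)$ forces equality. If $\sigma a\ne a$, then $V$ is not self-dual, by \eqref{dual} and Lemma \ref{irreducible}. So $H=SL(V)$.
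\end{proof}

\subsection{Several rays}

\begin{theorem}\label{manyrays}
For an admissible family, the Galois group of $\bigoplus_j\T_{\lambda_j}(a_j)$ is $\prod_jG(a_j)$.
\end{theorem}

\begin{proof}
Each $\mf l_j=\Lie G(a_j)$ is simple. Indeed, $N$ is $2$ or at least $6$, and $SO_N$ occurs only for $N\ge8$. By Proposition \ref{lie}(ii) and Theorem \ref{oneray}, it suffices to treat a pair $j\neq k$.

Let $H$ be the Galois group of the pair, and suppose that $\Lie H\ne\mf l_j\oplus\mf l_k$. Then $\Lie H$ is the graph of an isomorphism $\theta:\mf l_j\to\mf l_k$. Since $H$ contains $(\gamma_j,\gamma_k)$, the map $\theta$ intertwines $\Ad\gamma_j$ and $\Ad\gamma_k$.

Suppose that condition (b) of Definition \ref{admissible} holds. Every difference $\xi_w-\xi_{w'}$ with $w'\neq w$ is a weight of $T_0$ on $\mf l_j$, except possibly when $G(a_j)$ is orthogonal and $w'=w_0w$. In the orthogonal case $w_0$ is not a simple reflection. So every coroot $\xi_w-\xi_{s_iw}$ is a weight, and $e^{2\pi i\langle\lambda_j,\beta^\vee\rangle}$ is an eigenvalue of $\Ad\gamma_j$ on $\mf l_j$. By (b) it is not an eigenvalue of $\Ad\gamma_k$, a contradiction.

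Suppose that condition (a) holds. Both $\mf l_j$ and $\mf l_k$ contain the same subalgebra $\Lie T_0$. By \eqref{eigen}, $\theta$ preserves the weights of $T_0$, so it is the identity on $\Lie T_0$. Pulling back the standard representation $V_k$ of $\mf l_k$ gives an irreducible $N$-dimensional representation of $\mf l_j$, with $T_0$-weights $\Omega$. It is $V_j$, $V_j^*$, or a half-spin representation of $\mf{so}_8$.

The last case requires $N=8$, that is, type $B_2$. There $\Omega=\{(\pm2,\pm1),(\pm1,\pm2)\}$ in suitable coordinates. One half-spin representation has the weight $(3,0)$ and the other has the weight $(2,2)$. Neither lies in $\Omega$, so this case does not occur.

We therefore have an isomorphism of $\Lie H$-modules from $V_j$ or $V_j^*$ to $V_k$. It commutes with $T_0$, hence with the monodromy, and hence with $H$ by Proposition \ref{PV}(iii). By \eqref{dual} and Lemma \ref{irreducible}, $a_k\in\{a_j,\sigma a_j\}$. This contradicts (a).
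\end{proof}

\section{Values of Whittaker series}\label{arithmetic}

In this section we pass from functions to numbers. We first bound the denominators of the $c_\mu(\lambda)$, and then apply the Siegel--Shidlovskii theorem.

\subsection{Whittaker series are $E$-functions}

The recursion \eqref{recursion} divides by quadratic expressions in $\mu$, and does not give a usable bound on denominators. We use the extremal projector instead.

Choose a Chevalley basis $e_\beta,f_\beta$, and write $e^{(k)}=e^k/k!$. Let $\mf n,\mf n^-$ be the Lie algebras of $U,U^-$. Consider formal sums
\[
X=\sum_{\mu\in Q^+}X_\mu,\qquad X_\mu\in\mc U(\mf n^-)_{-\mu}\,\mc U(\mf n)_\mu\,\C(\mf h^*).
\]
They form an algebra, in which $\C(\mf h^*)$ is central. For each $n$, the sums with $X_\mu=0$ for $\hgt\mu\le n$ form a two-sided ideal. Define $\tau_\mu(X)(\lambda)$ by applying to $X_\mu$ the characters of $\mc U(\mf n^-)$ and $\mc U(\mf n)$ that send every $f_i$ and $e_i$ to $1$, and evaluating the last factor at $\lambda-\rho$.

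The extremal projector (Theorem \ref{projector}) is the element
\begin{equation}\label{P}
P=\prod_{\beta\in\Sigma^+}\ \sum_{k\ge0}(-1)^kf_\beta^{(k)}e_\beta^{(k)}\,\frac{k!}{(1+x_\beta)_k}
\end{equation}
of this algebra. Here $x_\beta$ is the function on $\mf h^*$ whose value at $\lambda-\rho$ is $\beta^\vee(\lambda)$.

\begin{lemma}\label{tau}
$\tau_\mu(P)=(-1)^{\hgt\mu}c_\mu$.
\end{lemma}

\begin{proof}
The Casimir element is $C_0+\sum_{\beta>0}(\beta,\beta)f_\beta e_\beta$, where $C_0\in\C[\mf h^*]$ takes the value $(\lambda,\lambda)-(\rho,\rho)$ at $\lambda-\rho$. Since $e_\beta P=0$, its product with $P$ is $C_0P$.

The Casimir element is central, so we can also compute this product by inserting it between the first two factors of each $P_\mu$. Moving $C_0$ past $\mc U(\mf n)_\mu$ shifts its argument by $\mu$, and the characters vanish on non-simple root vectors. Comparing the two results gives
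\[
(\lambda+\mu,\lambda+\mu)\,\tau_\mu(P)+\sum_i(\alpha_i,\alpha_i)\,\tau_{\mu-\alpha_i}(P)=(\lambda,\lambda)\,\tau_\mu(P).
\]
As $\tau_0(P)=1$, the lemma follows from \eqref{recursion}.
\end{proof}

\begin{proposition}\label{Efunction}
Let $\lambda$ be rational and nonresonant, and let $a\in\Qb^r$. The entries of $F(\lambda;z^2a)$ are $E$-functions of $z$.
\end{proposition}

\begin{proof}
Let $\hgt\mu\le n$. In computing $\tau_\mu(P)$ we may discard the terms of \eqref{P} with $k>n$, since they lie in the ideal described above. So $c_\mu(\lambda)$ is an integral linear combination of the numbers
\[
\tau_\mu\Big(\prod_\beta f_\beta^{(k_\beta)}e_\beta^{(k_\beta)}\Big)(\lambda)\cdot\prod_\beta\frac{k_\beta!}{(1+\beta^\vee(\lambda))_{k_\beta}},\qquad 0\le k_\beta\le n .
\]
By Theorem \ref{SS}(ii), the second factors have a common denominator that grows at most exponentially in $n$.

The argument of $\tau_\mu$ lies in Kostant's $\Z$-form of $\mc U(\mf g)$ and has degree at most $2Mn$. By \cite[\S26.4]{Hu}, it is an integral combination of monomials
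\[
\prod_\beta f_\beta^{(l_\beta)}\prod_i\binom{\alpha_i^\vee}{n_i}\prod_\beta e_\beta^{(l'_\beta)},\qquad\sum_i n_i\le2Mn .
\]
On a monomial contributing to $\tau_\mu$, each of the two characters takes the value $0$ or $1/\prod_i\mu_i!$. The middle factor is evaluated at $\lambda-\rho+\mu$. Choose $d\ge1$ with $d\,\alpha_i^\vee(\lambda)\in\Z$ for all $i$. Since $\binom xl\in d^{-2l}\Z$ for $x\in d^{-1}\Z$, the middle factor lies in $d^{-4Mn}\Z$. Moreover $\prod_i(\mu_i!)^2$ divides $(2\hgt\mu)!$.

Hence the rational numbers $(2\hgt\mu)!\,c_\mu(\lambda)$ with $\hgt\mu\le n$ have a common denominator at most $C^n$, for some $C$. Their absolute values also grow at most exponentially, by Lemma \ref{series}(ii). The same holds with $w\lambda$ in place of $\lambda$. The coefficient of $z^{2n}/(2n)!$ in an entry of $F(\lambda;z^2a)$ is
\[
(2n)!\sum_{\hgt\mu=n}c_\mu(w\lambda)\,m_j(w\lambda+\mu)\,a^\mu .
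\]
These numbers lie in $\Q(a)$, and their conjugates and common denominators satisfy exponential bounds.

Finally, $F=F(\lambda;z^2a)$ satisfies
\begin{equation}\label{system}
z\,\frac{dF}{dz}=2\big(A^{\rho^\vee}(z^2a)\,F-F\Lambda\big).
\end{equation}
Solving for the polynomial matrix $A^{\rho^\vee}(z^2a)$ shows that its coefficients are algebraic. So each entry satisfies a linear differential equation over $\Qb(z)$.
\end{proof}

\subsection{Algebraic independence}

Let $\lambda$ be rational and nonresonant, and let $a\in T(\Qb)$. The right side of \eqref{wronskian} is rational, and the polynomials in \eqref{quadratic} have rational coefficients. So the following equations on an $N\times N$ matrix $X$ have coefficients in $\Qb$:
\[
\det X=\det F(\lambda;0),\qquad\text{and, if }\sigma a=a,\qquad XJX^{\mathsf T}=F(\lambda;a)\,J\,F(\lambda;a)^{\mathsf T}.
\]
They define a scheme $\mc X(\lambda,a)$ over $\Qb$ which has the complex point $F(\lambda;a)$. It is a torsor under $G(a)$, so it is reduced and irreducible of dimension $\dim G(a)$.

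\begin{theorem}\label{values}
Let $(\mf g_j,\lambda_j,a_j)$ be an admissible family with $\lambda_j$ rational and $a_j$ algebraic. The ideal of polynomial relations over $\Qb$ among the entries of the matrices $F(\lambda_j;a_j)$ is the ideal of $\prod_j\mc X(\lambda_j,a_j)$. In particular, these entries generate a field of transcendence degree $\sum_j\dim G(a_j)$.
\end{theorem}

\begin{proof}
The matrices $t^{\Lambda_j}$ are algebraic over $\C(t)$. By Theorem \ref{manyrays} and Proposition \ref{PV}(ii), the entries of the $F(\lambda_j;z^2a_j)$ generate a field of transcendence degree $\sum\dim G(a_j)$ over $\C(z)$. Their Taylor coefficients are algebraic, so the transcendence degree over $\Qb(z)$ is the same.

By Proposition \ref{Efunction} these entries are $E$-functions. They satisfy the systems \eqref{system}, whose only finite singularity is $z=0$. Theorem \ref{SS}(i) shows that their values at $z=1$ generate a field of the same transcendence degree over $\Qb$. These values are the coordinates of a point of the integral scheme $\prod\mc X(\lambda_j,a_j)$, which has exactly that dimension. So the point is generic.
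\end{proof}

\begin{corollary}\label{row}
Let $\lambda$ be rational and nonresonant, and let $a\in T(\Qb)$. If $G(a)$ is not orthogonal, the $N$ numbers $\psi(w\lambda;a)$ are algebraically independent. If $G(a)$ is orthogonal, they generate a field of transcendence degree $N-1$, and
\[
\sum_w\sgn(w)\,\psi(w\lambda;a)\,\psi(w_0w\lambda;a)\in\Qb .
\]
In both cases each $\psi(w\lambda;a)$ is transcendental.
\end{corollary}

\begin{proof}
These numbers form the first row of $F(\lambda;a)$. By Theorem \ref{values}, this row is a generic point of the $G(a)$-orbit of a nonzero vector in $\Qb^N$. The orbit is dense for $SL_N$ and $Sp_N$, and is dense in a quadric for $SO_N$. No coordinate is constant on it, because the representation is irreducible and nontrivial.
\end{proof}

We end with degenerate characters of the nilradical. These correspond to points $a$ with some zero coordinates.

\begin{corollary}\label{degenerate}
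Let $\lambda$ be rational and nonresonant. Then $\psi(\lambda;a)$ is transcendental for every nonzero $a\in\Qb^r$.
\end{corollary}

\begin{proof}
Let $\Theta_1,\dots,\Theta_s$ be the connected components of $\Theta=\{\alpha_i:a_i\ne0\}$. Let $\mf g_j$ be the simple Lie algebra of $\Theta_j$, let $\lambda_j$ be the projection of $\lambda$ to the span of $\Theta_j$, and let $a^{(j)}$ consist of the corresponding coordinates of $a$. The recursion \eqref{recursion} shows that $\psi(\lambda;a)$ is the product of the Whittaker series $\psi(\lambda_j;a^{(j)})$ of the $\mf g_j$.

The half-sum of the positive coroots of $\mf g_j$ differs from $\rho^\vee$ by a vector fixed by the Weyl group of $\mf g_j$. So the set $\Omega_2$ of $\mf g_j$ is contained in that of $\mf g$. It follows that each $\lambda_j$ is nonresonant. Since the spans of the $\Theta_j$ are orthogonal, it also follows that each pair satisfies Definition \ref{admissible}(b). By Theorem \ref{values} and Corollary \ref{row}, the $s\geq1$ factors are algebraically independent. Their product is therefore transcendental.
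\end{proof}

\appendix
\section{Preliminaries}\label{prelim}

This appendix states the results from the literature that are used above.

\subsection{Lie theory}

\begin{theorem}[Kostant]\label{kostant}
\begin{enumerate}[label=(\roman*)]
\item \cite[\S1]{Ko78} Let $f=\sum f_i$ and $\mf b=\mf h\oplus\mf n$. The map $u\mapsto\Ad(u)f$ is an isomorphism from $U$ onto the subscheme of $f+\mf b$ defined by the invariant polynomials without constant term.
\item \cite[Thm.~5.1]{Ko75} Let $L$ be a $\mf g$-module with infinitesimal character $\chi_\lambda$, and let $E$ be a finite-dimensional $\mf g$-module. For each $z$ in the center of $\mc U(\mf g)$, the product $\prod_\mu(z-\chi_{\lambda+\mu}(z))$ over the weights of $E$ kills $E\otimes L$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asherova--Smirnov--Tolstoy \cite{AST}]\label{projector}
If the product \eqref{P} is taken in a convex order on $\Sigma^+$, then $e_\beta P=0$ for all $\beta\in\Sigma^+$.
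\end{theorem}

\begin{proposition}\label{lie}
\begin{enumerate}[label=(\roman*)]
\item \cite[Ch.~VIII, \S7.3]{Bou} The nontrivial irreducible representations of simple Lie algebras all of whose weights are extremal are the following: the exterior powers of the standard representation of $\mf{sl}_m$, the standard representations of $\mf{sp}_{2m}$ and $\mf{so}_{2m}$, the spin and half-spin representations, and the representations of $E_6$ and $E_7$ of dimensions $27$ and $56$.
\item (Goursat--Kolchin--Ribet; see \cite[\S1.8]{Ka}.) A subalgebra of a finite product of simple Lie algebras which surjects onto each factor and each pair of factors is the whole product.
\end{enumerate}
\end{proposition}

In the list (i), the representation $\bigwedge^2\C^4$, the spin representations of $\mf{so}_3$ and $\mf{so}_5$, and the half-spin representations of $\mf{so}_6$ and $\mf{so}_8$ have the same images as standard representations of classical Lie algebras.

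\subsection{Differential Galois theory}

\begin{proposition}[see \cite{vdPS}]\label{PV}
Let $Y$ be a fundamental matrix of a linear differential system over $\C(t)$ with no singularities in $\C^*$. Let $H$ be its Galois group, acting by $Y\mapsto Yg$.
\begin{enumerate}[label=(\roman*)]
\item The fixed field of $H$ in $\C(t)(Y)$ is $\C(t)$. The tensor category generated by the system is equivalent to the category of representations of $H$.
\item The transcendence degree of $\C(t)(Y)$ over $\C(t)$ is $\dim H$.
\item The monodromy $\gamma$ around $0$ lies in $H$, and its image generates $H/H^\circ$.
\end{enumerate}
\end{proposition}

The last assertion holds because an element fixed by $H^\circ$ and $\gamma$ is a single-valued algebraic function, and is therefore rational.

\subsection{$E$-functions}

An \emph{$E$-function} is a series $\sum u_nz^n/n!$ with coefficients in a number field which satisfies a linear differential equation over $\Qb(z)$ and the following two bounds, for some $C$. All conjugates of $u_n$ have modulus at most $C^{n+1}$, and $u_0,\dots,u_n$ have a common denominator at most $C^{n+1}$.

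\begin{theorem}\label{SS}
\begin{enumerate}[label=(\roman*)]
\item (Siegel--Shidlovskii; see \cite[Thm.~1.1]{Beu}.) Suppose that a vector of $E$-functions $y_1,\dots,y_n$ satisfies $y'=By$, with $B$ a matrix over $\Qb(z)$. If $z_0\in\Qb^*$ is not a pole of $B$, then
\[
\operatorname{trdeg}_{\Qb}\Qb\big(y_1(z_0),\dots,y_n(z_0)\big)=\operatorname{trdeg}_{\Qb(z)}\Qb(z)(y_1,\dots,y_n).
\]
\item (Siegel \cite[Ch.~II, \S9]{Si49}.) For $x\in\Q\setminus\Z$ there is a constant $C$ such that the numbers $k!/(1+x)_k$ with $0\le k\le n$ have a common denominator at most $C^n$.
\end{enumerate}
\end{theorem}

\end{document}
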